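\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,xspace,tikz,framed}
\usepackage[font=footnotesize]{caption}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\mst}{\mathrm{mst}}
\newcommand{\side}{\mathrm{side}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\rng}{\mathrm{range}}
\newcommand{\turns}{\mathrm{turns}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Refine}{\textsc{Refine}}
\newcommand{\MNP}{\textsc{Multicolored Noncrossing Paths}\xspace}
\newcommand{\MNT}{\textsc{Multicolored Noncrossing Tours}\xspace}
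\newcommand{\MNS}{\textsc{Multicolored Noncrossing Steiner Trees}\xspace}

\title{Subpolynomial Approximation for Noncrossing Euclidean Paths, Tours and Steiner Trees with Any Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in the plane, each with one of $k$ colors, we want to connect the points of every color so that the $k$ connections are pairwise disjoint and as short as possible in total. Approximation schemes are known for two colors. For an unrestricted number of colors, the published approximation ratios are $k+\eps$ and $\Oh(\sqrt n\log k)$, and no substantially better ratio was known even when every color has only two points.

We give a deterministic polynomial-time algorithm with ratio
\[
2^{\Oh(\sqrt{\log k\cdot\log\log n})}\cdot(\log n)^{\Oh(1)}\;=\;n^{o(1)}
\]
for noncrossing Steiner trees and for noncrossing traveling salesman tours. For $k$ terminal pairs joined by noncrossing paths, the ratio is $2^{\Oh(\sqrt{\log k\cdot\log\log k})}$.

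The algorithm does not use a patching lemma. It computes a short sequence of linear orders of the terminals by balanced cuts, and it realizes each order by folding the curves drawn for the previous one.
\end{abstract}

\section{Introduction}

Suppose that many pairs of pins must be wired on a single layer of a circuit board. Wires may be arbitrarily thin, but no two may touch. A wiring always exists, since a wire can be led around the end of any other wire. Each such detour, however, becomes an obstacle for the remaining wires. How short can the wiring be made?

This paper studies the question for general classes of points. The input is a set of $n$ \emph{terminals} in the Euclidean plane, partitioned into $k$ colors. We look for pairwise disjoint networks of minimum total length, one per color, each containing the terminals of its color. Such problems arise in VLSI design~\cite{EN11,LMMPS95} and in the visualization of clustered data~\cite{EHKP15}.

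Two colors are well understood. Bereg et al.~\cite{Bereg15} gave an approximation scheme for two Steiner trees, and Dross, Fleszar, W\k{e}grzycki and Zych-Pawlewicz~\cite{DFWZ23} gave a near-linear-time scheme for two tours. Both extend the patching lemma of Arora~\cite{Arora98}, and patching runs into obstacles already for three colors~\cite{BDFZ24,Bereg15}. When the number of colors is part of the input, all published ratios are polynomial. We show that this is not necessary.

\paragraph*{Noncrossing Paths}
In \MNP, every color consists of two terminals, so $n=2k$, and each pair must be joined by a path. In other words, we want the shortest planar drawing of a matching with prescribed vertex positions. Liebling et al.~\cite{LMMPS95} proposed routing all pairs along one curve through the terminals. Chan, Hoffmann, Kiazyk and Lubiw~\cite{CHKL13} turned this idea into an $\Oh(\sqrt k\log k)$-approximation, and Dross et al.~\cite{DFWZ23} proved that the problem is NP-hard.

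The analysis in~\cite{CHKL13} compares the solution with the sum of the distances between partners. The optimum can exceed this sum by a factor of $\Omega(\sqrt k)$ (see the discussion in~\cite{Bereg15}), so a much better ratio needs a different lower bound. We derive one from planar separators.

\begin{theorem}\label{thm:paths}
Euclidean \MNP with $k$ pairs admits a deterministic polynomial-time $2^{\Oh(\sqrt{\log k\cdot\log\log k})}$-approximation.
\end{theorem}

In particular, the ratio is $\Oh(k^\delta)$ for every $\delta>0$.

\paragraph*{Noncrossing Tours}
In \MNT, colors have arbitrary size and each must be visited by a simple closed curve. Beyond the scheme for $k=2$~\cite{DFWZ23}, Balig\'acs et al.~\cite{BDFZ24} obtained the ratio $5/3+\eps$ for $k=3$. Bauer and Haunert~\cite{BH26} recently obtained $k+\eps$ for general $k$. We make the dependence on $k$ subpolynomial, at the price of a mild dependence on $n$. Let
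\[
\alpha(k,n):=2^{\Oh(\sqrt{\log k\cdot\log\log n})}\cdot(\log n)^{\Oh(1)}.
\]

\begin{theorem}\label{thm:tours}
Euclidean \MNT admits a deterministic polynomial-time $\alpha(k,n)$-approximation.
\end{theorem}

\paragraph*{Noncrossing Steiner Trees}
In \MNS, also known as colored noncrossing Euclidean Steiner forest, each color must be connected by a tree with arbitrary Steiner points. Efrat et al.~\cite{EHKP15} introduced the problem and gave an $\Oh(k)$-approximation. Bereg et al.~\cite{Bereg15} obtained $5/3+\eps$ for three colors, and the ratios $k+\eps$ and $\Oh(\sqrt n\log k)$ in general.

\begin{theorem}\label{thm:trees}
Euclidean \MNS admits a deterministic polynomial-time $\alpha(k,n)$-approximation.
\end{theorem}

We have $\alpha(k,n)=n^{o(1)}$ for every $k\le n$. Theorems~\ref{thm:tours} and~\ref{thm:trees} improve on the ratio $k+\eps$ as soon as $k$ exceeds a fixed power of $\log n$. They give no improvement for a constant number of colors. We leave open whether the dependence on $n$ can be removed and whether a polylogarithmic ratio is possible.

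\paragraph*{More Related Work}
Noncrossing paths can be computed exactly when all terminals lie on the boundary of one polygon~\cite{Pap99}, and in time exponential in the number of obstacles when they lie on obstacle boundaries~\cite{EN11}. Pach and Wenger~\cite{PW01} showed how to draw any planar graph at prescribed vertex positions by leading the edges along a common curve.

Recursive balanced cuts are a classical tool for VLSI layout and for the crossing number~\cite{BL84,LR99}, and Chuzhoy and Tan~\cite{CT22} gave a subpolynomial approximation for the crossing number of low-degree graphs. In those problems an edge that is cut can be reinserted at the cost of some crossings. Here it must be reinserted with none, which is the main difficulty. The shape of our ratio comes from trading the number of scales against a polylogarithmic loss per scale, as in the low-stretch spanning trees of Alon et al.~\cite{AKPW95}.

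\paragraph*{Overview of the Paper}
Section~\ref{sec:techniques} outlines the approach and Section~\ref{sec:prelim} collects definitions and known tools. Section~\ref{sec:folding} presents the folding procedure. Section~\ref{sec:rankings} proves a structure theorem and uses it to compute the linear orders. Section~\ref{sec:algorithm} assembles the algorithm and proves the three theorems.

\section{Our Techniques}\label{sec:techniques}

We think of a solution as part of a \emph{ribbon}: a stack of disjoint curves that cross a square from left to right, with every terminal on one of them. Numbering the curves from bottom to top gives a \emph{ranking} of the terminals. Conversely, any ranking can be realized by a ribbon along a quadtree. The curve of rank $v$ has to enter a cell only if $v$ lies between the smallest and the largest rank in that cell. Its length is therefore proportional to the total side length of these cells, which we call the \emph{load} of $v$.

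If every color has a single rank, the ribbon is a feasible solution. It may be a poor one, because each color pays for an entire curve. We therefore allow a ranking to \emph{break} some colors.

\subparagraph*{One scale}
Let $L$ be the length of a near-optimal solution. For every $p$, a planar separator in the overlay of this solution with a fine grid yields a balanced cut of perimeter about $p$ that breaks about $L/p$ colors. Approximate balanced cuts then give a ranking in which all loads are about $p$ and only about $L/p$ colors are broken, up to polylogarithmic factors.

This suggests using scales $p_0<p_1<\dots<p_T$ that grow by a factor $m$, and connecting each color at the first scale where it is not broken. About $L/p_{j-1}$ colors reach scale $j$, and each pays about $p_j$. The total is about $mL$ per scale. The trouble is that ribbons computed independently for different scales cross each other, and they may do so very often.

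\subparagraph*{Folding}
We avoid crossings by drawing the ribbon of scale $j+1$ \emph{along} the ribbon of scale $j$. A new curve runs back and forth beside the old curves, and it contains each old curve whose terminals it has to visit. To see how many passes it needs, list the new ranks in the old order. The new curve of rank $v$ makes about as many passes as this list crosses the value $v$. For unrelated rankings this number is far too large, so the rankings must be aligned.

\begin{framed}
\noindent\textbf{Our Insight:} Compute the rankings from the largest scale down, and draw the curves from the smallest scale up. \emph{Any} ranking can be refined to one of load about $p$, such that a rank of load $\lambda$ is crossed only $\Oh(1+\lambda/p)$ times and only about $L/p$ further colors are broken.
\end{framed}

The refinement is a short recursion. Wherever the given ranking has small load, we keep it. Wherever it has large load, we apply a balanced cut and recurse on both sides. A cut makes the list cross a rank a few more times, but this happens only to ranks whose load is large enough to pay for it.

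The loads of the refined ranking do not depend on those of the given one, so they do not accumulate from scale to scale. Only the lengths of the drawn curves do, by a factor of $\Oh(\log^3 n)$ per scale. It suffices to take $m^T\approx k^2$, and the ratio becomes $k^{2/T}(\log n)^{\Oh(T)}$.

\section{Preliminaries}\label{sec:prelim}

The terminals form a set $P=P_1\cup\dots\cup P_k$ of $n$ distinct points with rational coordinates, where $P_c$ is the class of color $c$. All paths, trees and tours are polygonal, and $\wt(\cdot)$ denotes Euclidean length. Solutions must be pairwise disjoint as point sets, so the optimum is defined as an infimum. Logarithms are binary and all hidden constants are absolute.

Let $\mst(P_c)$ be the length of a minimum spanning tree of $P_c$, and let $S:=\sum_c\mst(P_c)$. We assume $k\ge2$ and $S>0$. After a rotation and a scaling, the terminals have distinct $x$-coordinates and $k\le S\le 2k$.

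\paragraph*{Path Systems.}
A \emph{path system} consists of pairwise disjoint simple paths $\pi_1,\dots,\pi_k$ with $P_c\subseteq\pi_c$. Let $\opt$ be the optimum of \MNS. It is a lower bound on the optimum of each of our three problems. The construction of Efrat et al.~\cite{EHKP15} (see also~\cite[Section~2]{Bereg15}) turns the $k$ minimum spanning trees into noncrossing trees and shows that $\opt\le kS$. It also gives a constant ratio on instances of constant size, so we may assume that $n$ exceeds a suitable constant.

Walking closely around each tree of a near-optimal solution, and touching its terminals on the way, gives a path system of length at most $3\,\opt$. For the analysis, we fix such a \emph{reference system} $\pi_1,\dots,\pi_k$ and denote its length by $L$. Then
\begin{equation}\label{eq:L}
k\le S\le L\le 3\,\opt\le 6k^2 .
\end{equation}
For $Y\subseteq P$, we say that color $c$ is \emph{contained} in $Y$ if $P_c\subseteq Y$. We write $\ell(Y)$ for the total length of the reference paths of the colors contained in $Y$. For pairwise disjoint sets $Y$, the values $\ell(Y)$ sum to at most $L$.

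\subsection{Useful Tools}

\paragraph*{Scales and Quadtree.}
Fix an integer $T$ with $1\le T\le\log n/\log\log n$. Let $m$ be the smallest power of two with $m^T\ge k^2\log^3 n$, and put $p_j:=m^j$ for $0\le j\le T$. Note that
\[
2\le m\le 2k^{2/T}\log^3 n\qquad\text{and}\qquad p_T=n^{\Oh(1)}.
\]
We use a shifted quadtree as in Arora~\cite{Arora98}. Choose $\zeta$ as described below and a shift $a\in\{0,\dots,p_T-1\}$. Take the grid of squares of side $p_T$ that has a corner at $(a+\zeta,a+\zeta)$, and subdivide it dyadically down to side $u:=2^{-\lceil\log n\rceil}$. The number $\zeta$ is a fixed rational for which no terminal lies on a line of the finest grid.

A \emph{cell} is a square of this subdivision, of any size, that contains a terminal. We write $P(Q)$ for the terminals in a cell $Q$ and $\side(Q)$ for its side length. Cells of side $p_j$ are \emph{level-$j$ cells}, and cells of side $u$ are \emph{leaves}. There are $\Oh(\log n)$ different side lengths.

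\begin{lemma}\label{lem:shift}
Let $G_j$ be the number of colors that meet more than one level-$j$ cell. In polynomial time, we can find a shift with $G_j=\Oh(L\log n/p_j)$ for all $j$.
\end{lemma}
\begin{proof}
In each coordinate, $P_c$ spans an interval of length at most $\mst(P_c)$, which contains at most $\mst(P_c)+1$ points of $\mathbb Z+\zeta$. For a uniformly random $a$, each of these points defines a line of the level-$j$ grid with probability $1/p_j$. Hence $\mathbb E[G_j]\le 2(S+k)/p_j\le 4L/p_j$. We try all shifts and keep the one minimizing $\sum_jp_jG_j$, which is at most $4(T+1)L$.
\end{proof}

\begin{lemma}\label{lem:hit}
Let $K$ be a connected union of segments. The cells of side at most $p$ within distance $u$ of $K$ have total side length $\Oh(p+\wt(K)\log n)$.
\end{lemma}
\begin{proof}
For each side length $s\ge u$, there are $\Oh(1+\wt(K)/s)$ such cells. Multiply by $s$ and sum.
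\end{proof}

\paragraph*{Balanced Cuts.}
A bipartition of the vertices of a hypergraph \emph{cuts} a hyperedge if the hyperedge meets both parts. We use the pseudo-approximation of Leighton and Rao, in its form for vertex cuts applied to the incidence graph; see also~\cite{FHL08}.

\begin{theorem}[\cite{LR99}]\label{thm:LR}
Consider a hypergraph with vertex set $Y$, nonnegative hyperedge costs, and $N$ vertices and hyperedges in total. Suppose that some bipartition with both parts of size at least $|Y|/4$ cuts hyperedges of total cost $w$. Then a bipartition with both parts of size at least $|Y|/5$ and cost $\Oh(w\log N)$ can be found in deterministic polynomial time.
\end{theorem}

The next lemma is used only in the analysis. It is a connected version of the separator theorem with vertex costs of Djidjev~\cite{Djidjev00}; An and Oh~\cite{AO24} prove a closely related statement for cycles. We include a proof by the circle-packing method of Miller et al.~\cite{MTTV97}.

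\begin{lemma}\label{lem:separator}
Let $H$ be a simple triangulation of the sphere whose vertices have nonnegative costs and nonnegative weights, with total weight $W>0$. There is a vertex set $Z$ inducing a connected subgraph such that
\[
\cost(Z)=\Oh\Big(\sqrt{\textstyle\sum_x\cost(x)^2}\Big)
\]
and every component of $H-Z$ has weight at most $3W/4$.
\end{lemma}
\begin{proof}
By Koebe's theorem, $H$ is the tangency graph of a packing of caps on the unit sphere, and each gap of the packing is bounded by three mutually tangent caps. Spread the weight of each vertex uniformly over its cap. The resulting measure has a centerpoint, that is, a point such that every closed halfspace containing it has measure at least $W/4$. This point lies in the open ball. Apply a M\"obius transformation whose projective extension to the ball moves it to the origin. Caps remain caps, and now every open hemisphere carries measure at most $3W/4$.

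Let $Z$ consist of the caps that meet a uniformly random great circle. Each component of $H-Z$ lies in an open hemisphere, which gives the weight bound and shows that $Z$ is nonempty. Two caps that are consecutive along the great circle touch or bound a common gap, so they are adjacent in $H$. Hence $Z$ is connected. A cap of angular radius $r_x$ belongs to $Z$ with probability at most $r_x$, and $\sum_xr_x^2=\Oh(1)$ because the caps have disjoint interiors. By the Cauchy--Schwarz inequality, the expected cost of $Z$ satisfies the claimed bound.
\end{proof}

\section{Folding Procedure}\label{sec:folding}

A \emph{ranking} of a cell $Q$ is a function $g\colon P(Q)\to\mathbb Z$. Its \emph{classes} are the nonempty sets $g^{-1}(v)$. It also ranks every cell $Q'\subseteq Q$, and we write $\rng_g(Q')$ for the set of all integers between the smallest and the largest value of $g$ on $P(Q')$, inclusive.

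\begin{definition}[Ribbon]\label{def:ribbon}
A \emph{ribbon} for a ranking $g$ of a cell $Q$ is a family of pairwise disjoint simple curves $\gamma_v$, one for each $v\in\rng_g(Q)$, such that
\begin{enumerate}[label=(\alph*),nosep]
\item each curve runs through the interior of $Q$ from the left side to the right side,
\item on both sides, the curves end in increasing order of $v$ from bottom to top, and
\item every terminal $t\in P(Q)$ lies on $\gamma_{g(t)}$.
\end{enumerate}
\end{definition}

To leave room for later steps, we draw each ribbon in a concentric square slightly smaller than its cell. Every step below uses a square slightly larger than the ones it builds on, and we call the free space in between the \emph{margin}. This is possible because the terminals have positive distance from the grid lines. All curves are rectilinear.

We say that a ranking $f$ \emph{refines} $g$ if $f$ maps onto $\{1,\dots,M\}$ for some $M$, and $g$ is constant on each class of $f$. The two rankings need not order the classes in the same way. If $a_i$ is the value of $g$ on the class $f^{-1}(i)$, we define
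\[
\turns_{f,g}(v):=\big|\{\,1\le i<M:\ \min(a_i,a_{i+1})\le v\le\max(a_i,a_{i+1})\,\}\big|.
\]

\begin{lemma}[Folding]\label{lem:fold}
Let $f$ and $g$ be rankings of a cell $Q$ such that $f$ refines $g$. Let $(\gamma_i)$ be a ribbon for $f$ whose curves have length at most $\Lambda$, where $\Lambda\ge\side(Q)$. Then we can construct a ribbon $(\gamma'_v)$ for $g$ such that
\[
\wt(\gamma'_v)=\Oh\big(\Lambda\cdot(1+\turns_{f,g}(v))\big)\quad\text{for all }v,
\]
and every $\gamma_i$ is a subcurve of $\gamma'_{a_i}$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.2,yscale=0.42]
\draw[dashed,gray] (0,0.3) rectangle (4,6.7);
\draw[red,thick] (-1.2,1)--(4.8,1)--(4.8,4)--(-0.4,4)--(-0.4,5)--(5.2,5);
\draw[blue,thick] (-1.2,2)--(4.4,2)--(4.4,3)--(-0.8,3)--(-0.8,6)--(5.2,6);
\draw[blue,line width=2pt] (0,2)--(4,2);
\draw[red,line width=2pt] (0,5)--(4,5);
\node[circle,fill=blue,inner sep=2.2pt] at (1.3,2) {};
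\node[circle,fill=red,inner sep=2.2pt] at (2.7,5) {};
\node[left] at (-1.2,0.9) {$\gamma'_1$};
\node[left] at (-1.2,2.2) {$\gamma'_2$};
\end{tikzpicture}
\caption{Folding for $M=2$ and $(a_1,a_2)=(2,1)$. The two bold lanes are the curves $\gamma_1$ and $\gamma_2$ of the given ribbon, drawn straight, with one terminal each. The other lanes are parallel copies. Lanes are linked in the margin outside the dashed square.}
\label{fig:fold}
\end{figure}

\begin{proof}
The construction is illustrated in Figure~\ref{fig:fold}.

\paragraph*{The Walk}
Let $\rng_g(Q)=\{b,\dots,b'\}$. We define a walk on the half-integers with steps $\pm1$, starting at $b-\frac12$. For $i=1,\dots,M$, the walk moves monotonically to $a_i-\frac12$ and then makes one step up to $a_i+\frac12$, which we call the $i$-th \emph{marked} step. Finally, it moves monotonically to $b'+\frac12$. The \emph{label} of a step is the integer that it crosses.

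At most $\turns_{f,g}(v)+1$ marked steps have label $v$. The monotone part between the marked steps $i$ and $i+1$ crosses $v$ at most once, and only if $v$ lies between $a_i$ and $a_{i+1}$, inclusive. Counting also the first and the last monotone part, at most $2\,\turns_{f,g}(v)+3$ steps have label $v$.

\paragraph*{Lanes}
We give each step a curve, its \emph{lane}. The $i$-th marked step gets $\gamma_i$. The unmarked steps that follow it, up to the next marked step, get close parallel copies of $\gamma_i$ on its upper side. The steps before the first marked step get copies of $\gamma_1$ on its lower side. We place the copies so that the bottom-to-top order of the lanes is the order of the steps. The lanes are then pairwise disjoint and have length at most $2\Lambda$.

\paragraph*{Links}
The steps with label $v$ alternate between up and down, beginning and ending with an up-step. For each two consecutive steps with label $v$, we link their lanes. The link is placed in the right margin if the earlier step goes up, and in the left margin otherwise. The lanes with label $v$ then form a single curve $\gamma'_v$. Its free ends are the left end of its first lane and the right end of its last lane.

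Consider a link in the right margin. Between its two steps, the walk starts at $v+\frac12$, stays above $v$, and returns to $v+\frac12$. In this stretch, the steps with any given label alternate between up and down, beginning with up and ending with down. So their lanes are linked among themselves on the right. It follows that the links in the right margin are nested or disjoint, and that none of them encloses a free end. The left margin is symmetric. Hence all links can be drawn without crossings, each of length $\Oh(\side(Q))$, and the free ends can be extended horizontally across the margins.

The first steps with labels $b,b+1,\dots,b'$ occur in this order, and so do the last steps. This gives condition~(b) of Definition~\ref{def:ribbon}. Condition~(c) holds because $\gamma_i$ is a lane of $\gamma'_{a_i}$. The length bound follows from the number of lanes.
\end{proof}

We also need to pass from small cells to large ones without changing the ranking.

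\begin{lemma}[Gluing]\label{lem:glue}
Let $g$ be a ranking of a cell $Q$.
\begin{enumerate}[label=(\alph*)]
\item If $Q$ is a leaf, we can construct a ribbon for $g$ whose curves have length $\Oh(u\cdot|P(Q)|)$.
\item Otherwise, suppose that each child cell $Q'$ has a ribbon $(\gamma^{Q'}_v)$ for $g$. Then we can construct a ribbon $(\gamma_v)$ for $g$ in $Q$ such that each $\gamma^{Q'}_v$ is a subcurve of $\gamma_v$ and
\[
\wt(\gamma_v)\le\Oh(\side(Q))+\sum_{Q':\,v\in\rng_g(Q')}\wt(\gamma^{Q'}_v).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Start with horizontal segments in the correct order that avoid the terminals. For each terminal $t$, push a narrow vertical finger from $\gamma_{g(t)}$ to $t$, pushing the curves in between ahead of it. The terminals have distinct $x$-coordinates, so these operations do not interfere. Each one adds $\Oh(u)$ to the length of a curve.

(b) Pad the ribbon of each quadrant with horizontal segments, in the margin below or above it, so that it has a curve for every $v\in\rng_g(Q)$. An empty quadrant gets only horizontal segments. Now traverse the quadrants in the order southwest, southeast, northwest, northeast, each from left to right. The five connections needed for this, including the ones to the sides of $Q$, fit in disjoint corridors in the margins. The corridor from the southeast to the northwest returns along the horizontal median of $Q$. We lead all curves in parallel through the corridors. This preserves their order as seen in the direction of travel, and it adds $\Oh(\side(Q))$ to each curve.
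\end{proof}

\section{Rankings of Small Load}\label{sec:rankings}

In this section we fix a level-$j$ cell $C$ and write $p:=p_j$. We consider only cells $Q\subseteq C$, including $C$ itself. Such a cell is \emph{inside} a set $X\subseteq P(C)$ if $P(Q)\subseteq X$.

\begin{definition}[Load]
For a ranking $g$ of $C$, a set $X\subseteq P(C)$ and an integer $v$, let $\load_g(X,v)$ be the total side length of the cells $Q$ inside $X$ with $v\in\rng_g(Q)$. We abbreviate $\load_g(P(C),v)$ to $\load_g(C,v)$.
\end{definition}

Our goal is the following lemma.

\begin{lemma}[Refinement]\label{lem:refine}
Given any ranking $g$ of $C$, we can compute in polynomial time a ranking $f$ that refines $g$ and has the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item For every $i$, we have $\load_f(C,i)=\Oh(p\log^3 n)$.
\item For every $v$, we have $\turns_{f,g}(v)=\Oh(1+\load_g(C,v)/p)$.
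\item Among the colors contained in $P(C)$ on which $g$ is constant, $f$ is constant on all but $\Oh(\ell(P(C))\log^2 n/p)$.
\end{enumerate}
\end{lemma}

We call a subset of $P(C)$ \emph{basic} if it is a single terminal, or a color class $P_c$ with $\mst(P_c)\le p$. By Lemma~\ref{lem:hit}, there is a constant $c_1$ such that the cells meeting any one basic set have total side length at most
\[
\tau:=c_1\,p\log n .
\]
The \emph{perimeter} of a bipartition $(Y_1,Y_2)$ of a set $Y\subseteq P(C)$ is the total side length of the cells inside $Y$ that meet both parts. The bipartition \emph{breaks} a color if that color is contained in $Y$ and meets both parts.

\subsection{Our Structure Theorem}

The next theorem is the only place where we use that the reference paths are disjoint.

\begin{theorem}[Structure Theorem]\label{thm:structure}
Let $Y\subseteq P(C)$ be nonempty, and suppose that no basic subset of $Y$ has more than $\frac34|Y|$ terminals. Then $Y$ has a bipartition with both parts of size at least $|Y|/4$ that has perimeter $\Oh(p\log n)$ and breaks $\Oh(\ell(Y)/p)$ colors.
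\end{theorem}

\begin{proof}
At most $\ell(Y)/p$ of the colors contained in $Y$ have a reference path longer than $p$. We allow these colors to break. Let $\Pi$ be the set of reference paths of the remaining colors that are contained in $Y$ and have at least two terminals. Let $\ell\le\ell(Y)$ be the total length of $\Pi$, and put $\delta:=p^2/\ell$. (If $\Pi$ is empty, $\delta$ plays no role.)

A path of $\Pi$ is \emph{short} if its length is at most $\delta$, and \emph{long} otherwise. A short path forms a single \emph{piece}. We divide each long path into pieces of length between $\delta/2$ and $\delta$. The division points are called \emph{joints}, and we choose them distinct from the terminals. There are at most $2\ell/\delta$ joints.

\paragraph*{The Triangulation}
Let $B$ be the square of side $5p$ concentric with $C$. It contains all paths of $\Pi$ in its interior. Let $\eta\le\min(u,\delta)$ be sufficiently small. Take a straight-line triangulation $\Delta$ of $B$ with $\Oh(p^2/\eta^2)$ vertices and edges of length at most $\eta$, such that the joints and the terminals of $Y$ are vertices, and each piece is a path of $\Delta$ with at least two edges. One is obtained by overlaying the paths and the terminals with a grid of spacing about $\eta/2$ and triangulating the faces.

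Cut $\Delta$ open along each piece, duplicating the edges and the inner vertices of the piece. This creates a new face bounded by a simple cycle. Insert a vertex, the \emph{hub} of the piece, and join it to all vertices of this cycle. Insert one more hub in the outer face and join it to all vertices on $\partial B$. The result is a simple triangulation $H$ of the sphere.

The \emph{image} of a hub is its piece, or $\partial B$ for the outer hub. The image of any other vertex is its position in the plane. A hub costs the length of its image, a joint costs $\delta$, and every other vertex costs $\eta$. Then
\[
\sum_x\cost(x)^2\le (20p)^2+\delta\ell+\frac{2\ell}{\delta}\,\delta^2+\Oh(p^2/\eta^2)\,\eta^2=\Oh(p^2).
\]
A terminal of $Y$ that lies on a piece is \emph{anchored} at the hub of this piece. Every other terminal of $Y$ is anchored at its own vertex. The weight of a vertex is the number of terminals anchored at it. Lemma~\ref{lem:separator} gives a connected set $Z$ of cost $\Oh(p)$ such that each component of $H-Z$ has weight at most $\frac34|Y|$.

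\paragraph*{The Bipartition}
Partition $Y$ into \emph{units} as follows. The terminals anchored in one component of $H-Z$ form a unit. The terminals of a short path whose hub is in $Z$ form a unit. Every remaining terminal is a unit by itself. Units of the last two kinds are basic, so every unit has at most $\frac34|Y|$ terminals.

If some unit has at least $|Y|/4$ terminals, let $Y_1$ be that unit. Otherwise, add units to $Y_1$ until it first has at least $|Y|/4$ terminals. In both cases, $Y_1$ and $Y_2:=Y\setminus Y_1$ have at least $|Y|/4$ terminals each.

The color of a short path lies in one unit and is not broken. The hubs and joints of a long path induce a connected subgraph of $H$. So its color is broken only if $Z$ contains one of these vertices, and each of them costs at least $\delta/2$. This happens for at most $2\,\cost(Z)/\delta=\Oh(\ell/p)$ long paths.

\paragraph*{The Perimeter}
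Take a spanning tree of $H[Z]$. Let $K$ be the union of the images of the vertices of $Z$ and of the segments that represent tree edges between two non-hub vertices. Every neighbor of a hub has its image on the image of the hub, so $K$ is connected. Each segment has length at most $\eta$, which we charge to its endpoint farther from the root. Thus $\wt(K)\le2\,\cost(Z)=\Oh(p)$.

Let $Q$ be a cell that contains terminals $s\in Y_1$ and $t\in Y_2$. The triangles of $\Delta$ that meet the segment $st$ contain a walk from $s$ to $t$, all of whose vertices are within distance $\eta$ of $Q$. We lift this walk to $H$. Whenever it must change between the two copies of a vertex, it passes through their common hub. We also use hubs, if needed, to start and end at the anchors of $s$ and $t$. The image of every vertex of the lifted walk comes within distance $\eta$ of $Q$. Since $s$ and $t$ are in different units, the walk meets $Z$. Hence $Q$ is within distance $\eta\le u$ of $K$, and Lemma~\ref{lem:hit} bounds the perimeter by $\Oh(p\log n)$.
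\end{proof}

The algorithm does not know the reference system, but it can find a cut that is almost as good.

\begin{lemma}\label{lem:split}
Given a nonempty set $Y\subseteq P(C)$, we can compute in polynomial time a bipartition $(Y_1,Y_2)$, with one part possibly empty, such that
\begin{enumerate}[label=(\alph*),nosep]
\item each part is basic or has at most $\frac45|Y|$ terminals,
\item the perimeter is $\Oh(p\log^2n)$, and
\item $\Oh(\ell(Y)\log n/p)$ colors are broken.
\end{enumerate}
\end{lemma}
\begin{proof}
If a basic subset of $Y$ has more than $\frac34|Y|$ terminals, we let $Y_1$ be this subset. The perimeter is at most $\tau$ and no color is broken.

Otherwise, let $b^*=\Oh(\ell(Y)/p)$ be the number of colors broken by the bipartition of Theorem~\ref{thm:structure}. For each $b\in\{0,\dots,k\}$, form a hypergraph on $Y$ with two kinds of hyperedges. Each cell $Q$ inside $Y$ gives a hyperedge $P(Q)$ of cost $\side(Q)/(p\log n)$. Each color contained in $Y$ gives a hyperedge of cost $1/b$, or of cost $n$ if $b=0$. Apply Theorem~\ref{thm:LR} to each of these hypergraphs.

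For $b=b^*$, the bipartition of Theorem~\ref{thm:structure} has cost $\Oh(1)$. So the computed one has cost at most $c_2\log n$ for a constant $c_2$. We return the result for the smallest $b$ that achieves this cost, and so $b\le b^*$. Its perimeter is at most $c_2p\log^2n$. It breaks at most $c_2b\log n$ colors; for $b=0$ this uses $n>c_2\log n$.
\end{proof}

\subsection{Refining a Ranking}

We now prove Lemma~\ref{lem:refine}. The following procedure takes a set $X\subseteq P(C)$ and returns an ordered partition of $X$. On the empty set it returns the empty list.

\begin{framed}
\noindent$\Refine(X)$:
\begin{enumerate}[nosep]
\item Call an integer $v$ \emph{heavy} in $X$ if $\load_g(X,v)>\tau$, and \emph{light} otherwise. This applies also to integers that $g$ does not attain.
\item Partition $X$ into \emph{items}. For each light $v$, the set $\{t\in X:g(t)=v\}$ is a \emph{final} item. For each maximal interval $I$ of heavy integers, the set $\{t\in X:g(t)\in I\}$ is a \emph{block}. Discard empty items, and list the others by increasing value of $g$.
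\item For each block $Y$, compute $(Y_1,Y_2)$ by Lemma~\ref{lem:split}. Replace $Y$ in the list by the output of $\Refine(Y_1)$ followed by the output of $\Refine(Y_2)$.
\item Return the list.
\end{enumerate}
\end{framed}

If $X$ is basic, every integer is light and there is no recursive call. By Lemma~\ref{lem:split}(a), the recursion therefore has depth $D=\Oh(\log n)$. Calls at the same depth have disjoint arguments, so the running time is polynomial.

Let $f(t)$ be the position of the set containing $t$ in the output of $\Refine(P(C))$. The classes of $f$ are the final items of all calls, so $f$ refines $g$. The argument of each call, and likewise each block, is a union of consecutive classes of $f$. The three claims below are the three parts of Lemma~\ref{lem:refine}.

\begin{claim}
For every $i$, we have $\load_f(C,i)=\Oh(p\log^3n)$.
\end{claim}
\begin{proof}
Let $A:=f^{-1}(i)$. The recursion reaches $A$ through a chain
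\[
P(C)=X^0\supseteq Y^0\supseteq X^1\supseteq Y^1\supseteq\dots\supseteq X^d\supseteq A,\qquad d\le D.
\]
Here $Y^r$ is a block of $X^r$, the set $X^{r+1}$ is one of the two parts of $Y^r$, and $A$ is a final item of $X^d$.

Let $Q$ be a cell with $i\in\rng_f(Q)$. It has a terminal with $f\le i$ and a terminal with $f\ge i$. Consider the last of the sets $X^0,Y^0,\dots,X^d$ that $Q$ is inside.

\emph{It is $X^d$.} Let $v$ be the value of $g$ on $A$. The items of $X^d$ are listed by increasing $g$, so $Q$ has a terminal with $g\le v$ and one with $g\ge v$. Thus $Q$ is counted in $\load_g(X^d,v)$, which is at most $\tau$ because $v$ is light.

\emph{It is $X^r$ with $r<d$.} Let $I$ be the heavy interval of the block $Y^r$. Then $Q$ has a terminal in another item of $X^r$. Suppose that this item precedes $Y^r$, so that this terminal has $g<\min I$. The terminal of $Q$ with $f\ge i$ lies in $Y^r$ or in a later item, so it has $g\ge\min I$. Hence $\rng_g(Q)$ contains $\min I-1$. Symmetrically, if the item follows $Y^r$, then $\rng_g(Q)$ contains $\max I+1$. Both integers are light in $X^r$, so these cells contribute at most $2\tau$.

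\emph{It is $Y^r$.} Then $Q$ has a terminal in the part of $Y^r$ other than $X^{r+1}$. If $X^{r+1}$ is the first part, it contains the terminal of $Q$ with $f\le i$. If it is the second part, it contains the terminal with $f\ge i$. So $Q$ meets both parts, and by Lemma~\ref{lem:split}(b) these cells contribute $\Oh(p\log^2n)$.

In total, the load is at most $\tau+D\cdot\big(2\tau+\Oh(p\log^2n)\big)=\Oh(p\log^3n)$.
\end{proof}

\begin{claim}
For every $v$, we have $\turns_{f,g}(v)=\Oh(1+\load_g(C,v)/p)$.
\end{claim}
\begin{proof}
Fix $v$. For a call with argument $X$, let $\theta(X)$ count the pairs of consecutive classes in its output whose $g$-values have $v$ between them, inclusive. Then $\turns_{f,g}(v)=\theta(P(C))$.

The values of $g$ on the items of $X$ lie in disjoint, increasing intervals. Hence at most two counted pairs have their classes in different items. A counted pair within one item must lie in a block whose heavy interval contains $v$. If $v$ is light in $X$, there is no such block and $\theta(X)\le2$. If $v$ is heavy, there is at most one such block $Y$, and one further pair may straddle its two parts. In that case
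\[
\theta(X)\le3+\theta(Y_1)+\theta(Y_2).
\]
By induction, $\theta(X)\le2+5h(X)$, where $h(X)$ is the number of calls in which $v$ is heavy, among the call for $X$ and its descendants.

Calls at the same depth have disjoint arguments, and a cell is inside at most one of them. So their loads at $v$ sum to at most $\load_g(C,v)$, and $v$ is heavy in at most $\load_g(C,v)/\tau$ of them. Summing over all depths gives
\[
h(P(C))\le(D+1)\cdot\load_g(C,v)/\tau=\Oh(\load_g(C,v)/p).\qedhere
\]
\end{proof}

\begin{claim}
There are $\Oh(\ell(P(C))\log^2n/p)$ colors contained in $P(C)$ on which $g$ is constant but $f$ is not.
\end{claim}
\begin{proof}
Step~2 never separates terminals with the same value of $g$. So each such color is broken in Step~3, by the bipartition of a block that contains it. The blocks at one depth are disjoint, so their values $\ell(Y)$ sum to at most $\ell(P(C))$. By Lemma~\ref{lem:split}(c), each of the $\Oh(\log n)$ depths breaks $\Oh(\ell(P(C))\log n/p)$ colors.
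\end{proof}

\section{Noncrossing Paths, Tours and Steiner Trees}\label{sec:algorithm}

All three results follow from one statement about path systems.

\begin{theorem}\label{thm:main}
For every integer $T$ with $1\le T\le\log n/\log\log n$, a path system of length at most $k^{2/T}(\log n)^{\Oh(T)}\cdot\opt$ can be computed in deterministic time $n^{\Oh(1)}$.
\end{theorem}

We fix the shift of Lemma~\ref{lem:shift}. The algorithm makes one pass down the levels and one pass up.

\paragraph*{Computing the Rankings}
Let $f_{T+1}(t)$ be the color of the terminal $t$. For $j=T,T-1,\dots,0$ and every level-$j$ cell $C$, apply Lemma~\ref{lem:refine} to the restriction of $f_{j+1}$ to $P(C)$. The result is the ranking $f_j$ of $C$. Values of $f_j$ in different level-$j$ cells are never compared.

A color is \emph{whole at level $j$} if it lies in one level-$j$ cell and $f_j$ is constant on it. Let $B_j$ be the number of colors that are not whole at level $j$.

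\begin{lemma}\label{lem:broken}
For all $j$, we have $B_j=\Oh(L\log^2n/p_j)$. In particular, $B_T=0$.
\end{lemma}
\begin{proof}
Put $B_{T+1}:=0$. Consider a color that is not whole at level $j$. Either it is counted in $B_{j+1}$, or it meets several level-$j$ cells, or it is one of the exceptions in Lemma~\ref{lem:refine}(c) for the cell that contains it. The values $\ell(P(C))$ of the level-$j$ cells sum to at most $L$. With Lemma~\ref{lem:shift}, we get
\[
B_j\le B_{j+1}+G_j+\Oh(L\log^2n/p_j)\le B_{j+1}+\Oh(L\log^2n/p_j).
\]
The scales $p_j$ grow geometrically, so the first statement follows. By~\eqref{eq:L} and $p_T\ge k^2\log^3n$, we have $B_T=\Oh(1/\log n)$. This is less than $1$ for large $n$.
\end{proof}

\paragraph*{Drawing the Ribbons}
We construct a ribbon for $f_j$ in every level-$j$ cell, and call its curves the \emph{level-$j$ curves}.

\begin{lemma}\label{lem:ribbons}
There is a constant $c_3$ such that the ribbons can be constructed with the following properties.
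\begin{enumerate}[label=(\alph*),nosep]
\item Every level-$j$ curve has length at most $\Lambda_j:=p_j\,(c_3\log^3n)^{j+1}$.
\item For $j<T$, every level-$j$ curve is a subcurve of a level-$(j+1)$ curve.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be a level-$0$ cell. We build ribbons for $f_0$ in its leaves and glue them up to $C$ by Lemma~\ref{lem:glue}. The curve of rank $i$ pays $\Oh(nu)=\Oh(1)$ in the leaves, and $\Oh(\side(Q))$ for every other cell $Q\subseteq C$ with $i\in\rng_{f_0}(Q)$. By Lemma~\ref{lem:refine}(a), its length is $\Oh(1+\load_{f_0}(C,i))=\Oh(\log^3n)$.

Now let $C'$ be a level-$(j+1)$ cell, and write $g:=f_{j+1}$. In every level-$j$ cell $C\subseteq C'$, we fold the ribbon for $f_j$ into a ribbon for $g$ by Lemma~\ref{lem:fold}. Then we glue these ribbons up to $C'$ by Lemma~\ref{lem:glue}(b). Both operations keep the existing curves as subcurves, which gives~(b).

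Fix a rank $v$. If $v\in\rng_g(C)$, then the cell $C$ itself contributes $p_j$ to $\load_g(C,v)$. By Lemma~\ref{lem:refine}(b), the folded curve of rank $v$ in $C$ therefore has length
\[
\Oh\big(\Lambda_j\cdot(1+\load_g(C,v)/p_j)\big)=\Oh(\Lambda_j/p_j)\cdot\load_g(C,v).
\]
The loads $\load_g(C,v)$ sum to at most $\load_g(C',v)$, and gluing adds $\Oh(\load_g(C',v))$. By Lemma~\ref{lem:refine}(a) applied in $C'$, the curve of rank $v$ has total length
\[
\Oh(\Lambda_j/p_j)\cdot\load_g(C',v)=\Oh(\Lambda_j/p_j)\cdot p_{j+1}\log^3n .
\]
The hidden constant does not depend on $c_3$, so this is at most $\Lambda_{j+1}$ when $c_3$ is large enough.
\end{proof}

\paragraph*{Output and Feasibility}
For each color $c$, let $j(c)$ be the lowest level at which it is whole. This level exists by Lemma~\ref{lem:broken}. We output the level-$j(c)$ curve that contains $P_c$.

By Lemma~\ref{lem:ribbons}(b), this curve is part of the level-$T$ curve that contains $P_c$. The ranking $f_T$ refines the coloring, so different colors lie on different level-$T$ curves. These curves are pairwise disjoint. Hence the output is a path system.

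\paragraph*{Approximation Ratio}
At most $k$ colors have $j(c)=0$. For $j\ge1$, at most $B_{j-1}$ colors have $j(c)=j$. Using $k\le L$ and $p_j=m\,p_{j-1}$, the total length is at most
\[
k\Lambda_0+\sum_{j=1}^TB_{j-1}\Lambda_j
\;\le\;c_3L\log^3n+\sum_{j=1}^T\Oh(mL\log^2n)\,(c_3\log^3n)^{j+1}
\;\le\;m\,(\log n)^{\Oh(T)}\cdot L .
\]
Since $m\le2k^{2/T}\log^3n$ and $L\le3\,\opt$, this is the bound in Theorem~\ref{thm:main}.

\paragraph*{Running Time}
There are $\Oh(n\log n)$ cells, and the rankings are computed in polynomial time. It remains to bound the size of the drawing.

Every ribbon has at most $n$ curves, and a level-$0$ curve has $\Oh(n\log n)$ segments. By the computation in Lemma~\ref{lem:ribbons}, a level-$(j+1)$ curve consists of $\Oh(m\log^3n)$ lanes, each a level-$j$ curve or a parallel copy of one, with $\Oh(1)$ further segments per lane and per cell. So every curve has at most $n\,m^T(\log n)^{\Oh(T)}$ segments. This is $n^{\Oh(1)}$ because $T\le\log n/\log\log n$.

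All segments are axis-parallel. Each folding or gluing step places polynomially many new segments in existing gaps, and $\Oh(\log n)$ such steps are nested. So coordinates of polynomial bit length suffice. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Theorems~\ref{thm:paths}, \ref{thm:tours} and~\ref{thm:trees}]
Apply Theorem~\ref{thm:main} with $T:=\lceil\sqrt{\log k/\log\log n}\,\rceil$, which is admissible for large $n$. Then
\[
k^{2/T}\le2^{2\sqrt{\log k\cdot\log\log n}}\qquad\text{and}\qquad(\log n)^{\Oh(T)}\le2^{\Oh(\sqrt{\log k\cdot\log\log n})}(\log n)^{\Oh(1)},
\]
so we obtain a path system of length at most $\alpha(k,n)\cdot\opt$. Recall that $\opt$ is a lower bound for all three problems.

Paths are trees, which proves Theorem~\ref{thm:trees}. Closing each path by a nearby parallel copy gives pairwise disjoint tours and at most triples the length, which proves Theorem~\ref{thm:tours}. If every color is a pair, we trim each path to the part between its two terminals. In this case $n=2k$, so $\alpha(k,n)=2^{\Oh(\sqrt{\log k\cdot\log\log k})}$, which proves Theorem~\ref{thm:paths}.
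\end{proof}

\end{document}
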